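# Positivity of skew divided differences for all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, for symmetric groups, and Bärligea, for finite Coxeter groups, wrote each skew divided difference as a positive sum of monomials in the divided differences of positive roots. Their proofs use the longest element. We prove the Nichols algebra form of this formula for every Coxeter group, as a locally finite sum. We show that finite positive expressions exist for all skew divided differences if and only if the group is finite. We also show that the formula holds as a convergent series of divided difference operators if and only if every irreducible component of the group is finite or affine.

## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $V$ be its geometric representation, with form $B$, simple roots $\alpha_s$ and roots $R=R^+\sqcup -R^+$. Put
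$$N(v)=\{\gamma\in R^+:v^{-1}\gamma<0\},\qquad R_v=R^+\setminus N(v)=\{\gamma\in R^+:s_\gamma v>v\}.$$

Let $F$ be the free real algebra on the symbols $x_\gamma$, $\gamma\in R^+$. Set $x_{-\gamma}=-x_\gamma$ and $u(x_\gamma)=x_{u\gamma}$ for $u\in W$. A *word* is a product $x_{\gamma_1}\cdots x_{\gamma_k}$ with all $\gamma_i$ positive. Its *bidegree* is $(k,s_{\gamma_1}\cdots s_{\gamma_k})$. The Nichols algebra $\mathscr B$ is a quotient of $F$, recalled in §2. Let $\partial$ be the algebra map sending $x_\gamma$ to $\partial_\gamma=\gamma^{-1}(1-s_\gamma)$.

Fix a reduced expression $w=s_1\cdots s_\ell$. For $J\subseteq\{1,\dots,\ell\}$ put
$$s_J=\prod_{j\in J}s_j,\qquad \theta_j(J)=s_{J\cap\{1,\dots,j-1\}}\,\alpha_{s_j},\qquad x_J=\prod_{j\notin J}x_{\theta_j(J)}.$$
Define $\tilde x_{w/v}=\sum_{s_J=v}x_J$. Its degree $k$ part $x^{(k)}_{w/v}$ has bidegree $(k,wv^{-1})$, and vanishes unless $v\le w$ and $k\le \ell(w)-\ell(v)$. The skew element of [Bä] and the skew divided difference operator of [Ma, Bä] are
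$$x_{w/v}=x_{w/v}^{(\ell(w)-\ell(v))},\qquad \partial_{w/v}=v^{-1}\,\partial(x_{w/v})\,v .$$

A *$v$-order* is a reflection order $\prec$ on $R^+$ having $R_v$ as an initial segment. For such an order define the formal sum
$$P^{(k)}_{w/v}=\sum_{\substack{\gamma_1\prec\dots\prec\gamma_k\ \text{in }R_v\\ s_{\gamma_1}\cdots s_{\gamma_k}v=w}}x_{\gamma_1}\cdots x_{\gamma_k}. \tag{1}$$
It is the component of bidegree $(k,wv^{-1})$ of the ordered product $\Omega_v=\prod_{\gamma\in R_v}(1+x_\gamma)$.

Such orders always exist. Let $C\subset V^*$ be the open fundamental chamber. Take $p\in C$ and $q\in v\overline C$ such that the slopes $\gamma(q)/\gamma(p)$, $\gamma\in R^+$, are distinct, and order $R^+$ by decreasing slope. We call this a *slope order for $v$*.

### Previous results

Kirillov [Ki] conjectured that $\partial_{w/v}$ is a polynomial with nonnegative coefficients in the $\partial_\gamma$, $\gamma>0$, when $W$ is a symmetric group. Liu [L1] proved this, already in the Fomin–Kirillov algebra.

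Bärligea's main theorem [Bä, Theorem 6.11, Corollary 6.12] states that **if $W$ is finite** and $k=\ell(w)-\ell(v)$, then $x_{w/v}=P^{(k)}_{w/v}$ in $\mathscr B$. For finite $W$, the restrictions of $v$-orders to $R_v$ correspond to reduced expressions of $vw_0$, and the theorem is stated there in those terms. Liu [L2] later proved the operator identity for all $k$ in type A.

A different positivity conjecture of Kirillov, on the values of $\partial_{w/v}$ on Schubert polynomials, was settled in [GX] and again in [Hw]. Nichols algebras of infinite Coxeter groups appear in [KM, BK]. I know of no earlier extension of Bärligea's theorem to infinite groups.

### New results

The completion $\widehat{\mathscr B}\supseteq\mathscr B$ is defined in §2. Its elements act on $\mathscr B$ by locally finite sums of braided derivatives. For finite $W$ it agrees with $\mathscr B$ in every degree.

**Theorem A.** *For every Coxeter group $W$, all $v,w\in W$, all $k\ge0$ and every $v$-order,*
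$$x^{(k)}_{w/v}=P^{(k)}_{w/v}\quad\text{in }\widehat{\mathscr B}.$$

For example, in the infinite dihedral group with simple roots $\alpha=\alpha_s$ and $\beta=\alpha_t$, the element $x_{sts/s}=x_\alpha x_\beta-x_{2\alpha+\beta}x_\alpha$ equals
$$x_\beta x_{\alpha+2\beta}+x_{\alpha+2\beta}x_{2\alpha+3\beta}+\cdots+x_{4\alpha+3\beta}x_{3\alpha+2\beta}+x_{3\alpha+2\beta}x_{2\alpha+\beta}.$$
Infinite sums cannot be avoided in any infinite group.

**Theorem B.** *If $W$ is infinite, there are $v<w$ with $\ell(w)-\ell(v)=2$ such that $x_{w/v}\in\mathscr B$ is not a finite nonnegative combination of words, and $\partial_{w/v}$ is not a polynomial with nonnegative coefficients in the $\partial_\gamma$, $\gamma>0$.*

So the conclusion of Bärligea's theorem characterizes finite Coxeter groups.

Next let divided differences act on functions on $X=\bigcup_{u\in W}uC$. Note that $v^{-1}\gamma>0$ for $\gamma\in R_v$.

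**Theorem C.** *The following are equivalent.*

1. *Every irreducible component of $W$ is finite or affine.*
2. *For all $v\le w$, every slope order for $v$ and every bounded $f:X\to\mathbb R$,*
$$\partial_{w/v}f=\sum \partial_{v^{-1}\gamma_1}\cdots\partial_{v^{-1}\gamma_k}f,$$
*with absolute convergence at every point. The sum is indexed as in (1), with $k=\ell(w)-\ell(v)$.*

The proofs also address two questions in [Bä]. Let $\rho$ be the reversal of words, and let $c_{w/v,w'/v'}=\langle\rho(x_{w/v}),x_{w'/v'}\rangle$, using the pairing of §2.

**Corollary D.**

(a) *Let $W$ be arbitrary, $v\le w$ and $v'\le w'$. Then $c_{w/v,w'/v'}\in\{0,1\}$. It equals $1$ exactly when $wv^{-1}=w'v'^{-1}$, $\ell(w)-\ell(v)=\ell(w')-\ell(v')$, and $s_\gamma v>v$ for every $\gamma$ with $v'\lessdot s_\gamma v'\le w'$.*

(b) *If $W$ is finite and simply laced, Theorem A holds over $\mathbb Z$ using only the quadratic relations of $\mathscr B$.*

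Part (a) proves the statement suggested in [Bä, Remark 9.3]. Part (b), with $v=1$ and $w=w_0$, answers the question of [Bä, Remark 6.6] in types D and E. In type A it was answered in [L1].

**Borrowed ideas.** Reflection orders and twisted length functions are due to Dyer [D3]. The use of Yang–Baxter products for finite groups goes back to [BFP, LM]. Recursion (4) below is the one used by Liu [L2]. Step 1 of §4 is modelled on the standard consistency argument for scattering diagrams.

## 2. Preliminaries

**The Nichols algebra.** Let $\widehat F$ be the algebra of all formal linear combinations of words. For $\gamma\in R$, the braided derivative is
$$D_\gamma(x_{\beta_1}\cdots x_{\beta_k})=\sum_{i:\ \beta_i=\pm\gamma}\pm\, x_{\beta_1}\cdots x_{\beta_{i-1}}\,x_{s_\gamma\beta_{i+1}}\cdots x_{s_\gamma\beta_k}.$$
A given word occurs in the $D_\gamma$-image of only finitely many words, so $D_\gamma$ acts on $\widehat F$. Define a pairing $\widehat F\times F\to\mathbb R$ by
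$$\langle y,x_{\gamma_1}\cdots x_{\gamma_k}\rangle=\text{the constant term of }D_{\gamma_k}\cdots D_{\gamma_1}y .$$
It is $W$-invariant, and pairs bidegree $(k,g)$ only with bidegree $(k,g^{-1})$. On $F\times F$ it is the usual pairing given by the braided symmetrizer ([Baz], [Bä, §§2–4]). It is symmetric there, for any $W$, because the braiding is self-adjoint.

Let $\mathcal I=\{y\in\widehat F:\langle y,F\rangle=0\}$. Then $\mathscr B=F/(F\cap \mathcal I)$, and we put $\widehat{\mathscr B}=\widehat F/\mathcal I$. Each element of $F$ is killed by all but finitely many $D_\gamma$, which is why the action of formal sums by braided derivatives is locally finite.

**Planes.** A *plane* is a two-dimensional subspace $E\subseteq V$ spanned by roots. By [D1, D2], $R\cap E$ is the root system of a dihedral group $W_E=\langle s_\alpha,s_\beta\rangle$, where $\alpha,\beta$ are positive roots whose cone contains $R^+\cap E$. We call $\alpha,\beta$ the *base* of $E$. Either $B(\alpha,\beta)=-\cos(\pi/m)$ and $W_E$ is finite, or $B(\alpha,\beta)\le-1$ and $W_E$ is infinite. We call $E$ finite or infinite accordingly.

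A *reflection order* is a total order on $R^+$ that restricts to one of the two angular orders on each $R^+\cap E$.

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

## 3. Infinite galleries and the proof of Theorem A

A *half-system* is a set $H\subset R$ with $R=H\sqcup-H$. Let $G=(\beta_i)_{i\in I}$ be a family of roots indexed by any totally ordered set, in which each root occurs finitely often. For an initial segment $A\subseteq I$, form $H_A$ from $H$ by replacing $\gamma$ with $-\gamma$ whenever $\beta_i=\pm\gamma$ for an odd number of $i\in A$. We call $G$ a *gallery from $H$ to $H_I$* if
$$\beta_i\in H_{<i}\quad\text{and}\quad H_{\le i}=s_{\beta_i}H_{<i}\qquad\text{for all }i\in I.$$
The ordered product $\Pi(G)=\prod_{i}(1+x_{\beta_i})$ is a well-defined element of $\widehat F$.

For instance, $(\theta_j(J))_{j\in J}$ is a gallery from $R^+$ to $s_JR^+$.

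**Lemma 3.1.** *An initial segment $A$ of a reflection order is a gallery from $R^+$ to $(R^+\setminus A)\cup-A$. In particular, a $v$-order makes $R_v$ a gallery from $R^+$ to $-vR^+$.*

*Proof.* Fix $\gamma\in A$. We must show that $s_\gamma$ preserves
$$U=\{\beta:\beta\succ\gamma\}\cup\{-\beta:\beta\prec\gamma\}.$$
In a plane $E\ni\gamma$, the positive roots before $\gamma$ and those after $\gamma$ lie on opposite sides of the line $\mathbb R\gamma$. So $U\cap E$ is the set of all roots in one open half-plane bounded by $\mathbb R\gamma$. Since $s_\gamma\beta-\beta\in\mathbb R\gamma$, the reflection $s_\gamma$ preserves this half-plane. ∎

**Lemma 3.2.** *If $G$ is a gallery from $H$ to $H'$, then*
$$\langle\Pi(G),x_{\gamma_1}\cdots x_{\gamma_k}\rangle=\prod_{j=1}^k\Big([\gamma_j\in H]-[\gamma_j\in s_{\gamma_{j-1}}\cdots s_{\gamma_1}H']\Big).$$

*Proof.* We use induction on $k$, for all galleries at once. The case $k=0$ is clear. Put $\gamma=\gamma_1$.

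If $\beta_i=\pm\gamma$, define the *fold* $G^i$ by deleting $\beta_i$ and applying $s_\gamma$ to every later root. Since $H_{<i}=s_\gamma H_{\le i}$, the half-system reached by $G^i$ after $A\setminus\{i\}$ is $s_\gamma H_A$, for every initial segment $A\ni i$. Hence $G^i$ is a gallery from $H$ to $s_\gamma H'$. By the definition of $D_\gamma$,
$$D_\gamma\Pi(G)=\sum_{i:\ \beta_i=\pm\gamma}\pm\,\Pi(G^i),$$
and this sum is finite.

The occurrences of $\pm\gamma$ in $G$ alternate in sign, starting with the one that lies in $H$. Therefore
$$\sum_{i:\ \beta_i=\pm\gamma}\pm1=[\gamma\in H]-[\gamma\in H'].\tag{2}$$
By induction, each $\Pi(G^i)$ pairs with $x_{\gamma_2}\cdots x_{\gamma_k}$ to give the product of the factors with $j\ge2$. The lemma follows. ∎

**Proof of Theorem A.** By Lemmas 3.1 and 3.2,
$$\langle\Omega_v,x_{\gamma_1}\cdots x_{\gamma_k}\rangle=\prod_j\,[\gamma_j\in s_{\gamma_{j-1}}\cdots s_{\gamma_1}vR^+].$$
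Taking bidegrees into account gives
$$\langle P^{(k)}_{w/v},x_{\gamma_1}\cdots x_{\gamma_k}\rangle=\big[\,v<s_{\gamma_1}v<\dots<s_{\gamma_k}\cdots s_{\gamma_1}v=w\,\big].\tag{3}$$

It remains to show that $x^{(k)}_{w/v}$ has the same pairings. For $\gamma>0$,
$$D_\gamma x_J=\sum_{j\notin J:\ \theta_j(J)=\pm\gamma}\pm\, x_{J\cup\{j\}},$$
and $s_{J\cup\{j\}}=s_\gamma s_J$ for each $j$ in this sum. Sum over all $J$ with $s_J=v$, and collect the terms with a given $K=J\cup\{j\}$. Here $s_K=s_\gamma v$ and $\theta_j(J)=\theta_j(K)$. By (2), applied to the gallery $(\theta_j(K))_{j\in K}$, the total coefficient of $x_K$ is
$$1-[\gamma\in s_\gamma vR^+]=[s_\gamma v>v].$$
Thus $D_\gamma\tilde x_{w/v}=[s_\gamma v>v]\,\tilde x_{w/s_\gamma v}$. The constant term of $\tilde x_{w/u}$ is $[u=w]$, so $x^{(k)}_{w/v}$ also satisfies (3). ∎

**Proof of Corollary D(a).** The pairing vanishes unless $x_{w/v}$ and $x_{w'/v'}$ have the same bidegree $(k,g)$, so assume that they do. Reversing the reduced expression of $w$ in the definition shows that $\rho(x_{w/v})=v(x_{w^{-1}/v^{-1}})$.

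Choose a slope order $\prec$ for $v$, given by $(p,q)$ with $q\in vC$. The pair $(v^{-1}q,v^{-1}p)$ gives a slope order for $v^{-1}$, which $v$ carries to the reverse of $\prec$ on $R_v$. Theorem A for $(v^{-1},w^{-1})$ now gives $\rho(x_{w/v})=\rho(P^{(k)}_{w/v})$ in $\widehat{\mathscr B}$.

Label each cover $u\lessdot s_\gamma u$ by $\gamma$. By (3) and the symmetry of the pairing, $c_{w/v,w'/v'}$ counts the maximal chains of $[v',w']$ whose labels lie in $R_v$ and increase in the reverse of $\prec$.

Dyer [D3, Part I, §4] proved that, for any reflection order, a Bruhat interval has exactly one increasing maximal chain, and that this chain is lexicographically first. In the reverse of $\prec$, the set $R_v$ is a final segment. So the increasing chain has all its labels in $R_v$ exactly when its first label is in $R_v$. This happens exactly when the labels of all atoms of $[v',w']$ are in $R_v$. ∎

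## 4. Rank two relations suffice

To pass to convergent series of operators, we need to know which relations the formula uses. For a plane $E$, let $Y_E$ be the difference of the products $\prod_{\gamma\in R^+\cap E}(1+x_\gamma)$ taken in the two angular orders.

A *Yang–Baxter functional* is a real function $\Lambda$ on words with the following two properties.

* It is absolutely summable over the words of each bidegree. It therefore extends to bihomogeneous series with bounded coefficients.
* It vanishes on every bihomogeneous component of $a\,x_\gamma^2\,b$ and of $a\,Y_E\,b$, for all words $a,b$, roots $\gamma$ and planes $E$.

**Proposition 4.1.**

(a) *For every Yang–Baxter functional $\Lambda$ and every slope order for $v$, we have $\Lambda(x^{(k)}_{w/v})=\Lambda(P^{(k)}_{w/v})$.*

(b) *If $W$ is finite, then for every $v$-order the identity $x^{(k)}_{w/v}=P^{(k)}_{w/v}$ holds over $\mathbb Z$ modulo the $x_\gamma^2$ and the bihomogeneous components of the $Y_E$.*

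*Proof.* In case (a), fix $p\in C$ throughout. Write $y\equiv y'$ if every Yang–Baxter functional vanishes on every bihomogeneous component of $y-y'$. In case (b), let $\equiv$ be congruence modulo the stated relations. In both cases $\equiv$ is preserved by right multiplication by $x_\gamma$.

**Step 1: up to $\equiv$, the product $\Omega_v$ does not depend on the order.**

In case (b), any two reduced expressions of $vw_0$ are related by braid moves. Each braid move reverses one block $R^+\cap E$ of the order, so the claim holds.

In case (a), put $\hat\gamma=\gamma/\gamma(p)$. Consider the countably many hyperplanes $\ker(\hat\alpha-\hat\beta)\subset V^*$, for distinct $\alpha,\beta\in R^+$. Call $q$ *generic* if it lies on none of them. We must compare the orders given by two generic points $q',q''\in v\overline C$.

Choose a generic $q\in vC$ outside all the subspaces $(L\cap L')+\mathbb Rq'$ and $(L\cap L')+\mathbb Rq''$, where $L\ne L'$ range over these hyperplanes. Every point of $[q',q]$ or $[q'',q]$ then lies on at most one hyperplane. It suffices to compare the ends of one such segment $(q_t)_{0\le t\le1}$.

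Fix a bidegree. For a word $h=x_{\gamma_1}\cdots x_{\gamma_k}$ of that bidegree with letters in $R_v$, let
$$\chi_h(t)=[\hat\gamma_1(q_t)>\dots>\hat\gamma_k(q_t)].$$
This is the indicator function of an interval, and it is constant near $0$ and near $1$. It has at most two jumps, so absolute summability gives
$$\sum_h\Lambda(h)\big(\chi_h(1)-\chi_h(0)\big)=\sum_{0<t<1}\ \sum_h\Lambda(h)\big(\chi_h(t+)-\chi_h(t-)\big).$$

We show that each inner sum vanishes. This is clear unless $q_t$ lies on one of the hyperplanes, say $\ker d$. In that case two roots $\alpha,\beta$ have equal slope at $q_t$ exactly when $\hat\alpha-\hat\beta\in\mathbb Rd$. Since $d(p)=0$, each nontrivial class of tied roots is $R^+\cap E$ for a plane $E$. Since $q_t\in vC$, each class lies inside $R_v$ or is disjoint from it.

The limiting orders at $t-$ and $t+$ differ by reversing each class. Reversing one class inside $R_v$ changes the product by $\pm A\,Y_E\,A'$, where $A$ and $A'$ are the products over the earlier and the later roots. By absolute summability, $\Lambda$ kills each component of this change. Reverse the countably many classes one at a time. The coefficient of each word is eventually constant, so dominated convergence shows that the inner sum is zero.

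**Step 2: a recursion.** Suppose $v<vs$, and put $\gamma=v\alpha_s$. Then $R_v=R_{vs}\sqcup\{\gamma\}$. We can choose an order that serves for both $v$ and $vs$. In case (a), take a generic $q$ on the common facet of $v\overline C$ and $vs\overline C$. Such a point exists because each excluded hyperplane contains $p$, while $\ker\gamma$ does not. In case (b), extend a reduced expression of $vsw_0$ to one of $vw_0$.

It follows that
$$\Omega_v\equiv\Omega_{vs}(1+x_{v\alpha_s}).$$
Multiplying by $1-x_{v\alpha_s}$ gives the same formula with $v$ and $vs$ exchanged. So it holds for all $v$ and $s$. Writing $P_{w/v}=\sum_kP^{(k)}_{w/v}$ and comparing $W$-degrees, we get
$$P_{w/v}\equiv P_{ws/vs}+P_{w/vs}\,x_{v\alpha_s}.\tag{4}$$
Replace $w$ by $ws$ in (4) and multiply by $x_{v\alpha_s}$. This gives $P_{ws/v}\,x_{v\alpha_s}\equiv P_{w/vs}\,x_{v\alpha_s}$. Hence
$$P_{w/v}\equiv P_{ws/vs}+P_{ws/v}\,x_{v\alpha_s}.$$
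By definition, $\tilde x_{w/v}$ satisfies the same recursion when $s$ is the last letter of the chosen expression of $w$. By induction on $\ell(w)$, it remains to prove that $P_{1/v}=[v=1]$.

**Step 3: the base case.** It is enough to show that
$$\ell(s_{\gamma_1}\cdots s_{\gamma_k}v)\ge\ell(v)+k\qquad\text{whenever }\gamma_1\prec\dots\prec\gamma_k\text{ in }R_v.\tag{5}$$
For a half-system $H$ put
$$\ell_H(g)=\sum_{\beta\in H}\big([\beta>0]-[g\beta>0]\big).$$
This sum has finitely many nonzero terms. It satisfies
$$\ell_{R^+}=\ell,\qquad \ell_{-H}=-\ell_H,\qquad \ell_H(gg')=\ell_H(g')+\ell_{g'H}(g).$$

Along the gallery of Lemma 3.1 we have $\ell_{H_A}(g)=\ell(g)-2|A\cap N(g^{-1})|$, which does not increase as $A$ grows. Also $\ell_{H_{\prec\gamma}}(s_\gamma)=1$, because $s_\gamma$ permutes $H_{\prec\gamma}\setminus\{\gamma\}$ and the contributions of those roots cancel. Hence
$$\ell_{H_{\preceq\gamma}}(gs_\gamma)=\ell_{H_{\prec\gamma}}(g)-1 .$$
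Put $g_i=s_{\gamma_1}\cdots s_{\gamma_i}$. Induction gives $\ell_{H_{\preceq\gamma_i}}(g_i)\le-i$. At the end of the gallery,
$$\ell(v)-\ell(g_kv)=\ell_{-vR^+}(g_k)\le-k,$$
which is (5). ∎

**Proof of Corollary D(b).** Every plane has type $A_1\times A_1$ or $A_2$. In the first case $Y_E$ is a commutator. In the second case write $a=x_\alpha$, $b=x_{\alpha+\beta}$, $c=x_\beta$. Up to sign, the components of $Y_E$ are
$$ab+bc-ca,\qquad cb+ba-ac,\qquad abc-cba.$$
The first two, together with $a^2=0$, give $abc=aca=cba$. So all the relations of Proposition 4.1(b) follow from quadratic ones, and these hold in $\mathscr B$ [Bä, §4]. ∎

## 5. Operators in finite and affine type

For $y\in F$, write $\partial(y)=\sum_u a_u\,u$ with rational functions $a_u$. The action on polynomials determines the coefficients $a_u$, by the linear independence of field automorphisms. The next lemma is standard for finite groups; compare [Baz].

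**Lemma 5.1.** *For every $W$, the map $\partial$ factors through $\mathscr B$.*

*Proof.* For $\lambda\in V$, acting by multiplication, we have $[\partial_\gamma,\lambda]=2B(\lambda,\gamma)s_\gamma$. Hence
$$[\partial(y),\lambda]=\sum_{\gamma>0}2B(\lambda,\gamma)\,\partial(D_\gamma y)\,s_\gamma\qquad(y\in F).$$
Let $y\in F\cap\mathcal I$ be homogeneous of positive degree. Each $D_\gamma y$ lies in $F\cap\mathcal I$, so by induction on the degree $\partial(y)$ commutes with every $\lambda$. It also kills $1$, so it is zero. ∎

Expanding a product of divided differences gives
$$\partial_{\gamma_1}\cdots\partial_{\gamma_k}=\sum_{J\subseteq\{1,\dots,k\}}\frac{(-1)^{|J|}}{\eta_1\cdots\eta_k}\prod_{j\in J}s_{\gamma_j},\qquad \eta_j=\Big(\prod_{i\in J,\ i<j}s_{\gamma_i}\Big)\gamma_j.\tag{6}$$

**Lemma 5.2.** *Let $z\in X$, $k\ge2$ and $T>0$, and put $\zeta=\sum_{\gamma>0}|\gamma(z)|^{-1-1/(2k-2)}$. Sum $|\eta_1(z)\cdots\eta_k(z)|^{-1}$ over all words of bidegree $(k,g)$ and all $J$ such that $\max_j|\eta_j(z)|\ge T$. The result is at most $2^kk\,T^{-1/2}\zeta^{k-1}$.*

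*Proof.* Fix $J$. The reflections $s_{\eta_1},\dots,s_{\eta_k}$ determine the word. By induction on $k$, the element $g$ is the product of the $s_{\eta_j}$ with $j\notin J$ in increasing order, followed by those with $j\in J$ in decreasing order. So any $k-1$ of these reflections already determine the word.

If the maximum is attained at the index $i$, then
$$|\eta_i(z)|^{-1}\le T^{-1/2}\prod_{j\ne i}|\eta_j(z)|^{-1/(2k-2)}.$$
Now sum over $J$, over $i$, and freely over the other $k-1$ reflections. ∎

**Proof of Theorem C, (1)⇒(2).** In an affine component, the roots form finitely many arithmetic progressions in the direction of a null vector $\delta$ with positive coordinates [Hu, §6.5]. This vector is $W$-invariant, so $\delta(z)>0$ for $z\in X$. Hence $\sum_{\gamma>0}|\gamma(z)|^{-\sigma}<\infty$ for every $\sigma>1$.

In particular, the numbers $|\gamma(z)|$ are bounded away from zero. So each $\partial_\gamma$ preserves the space of bounded functions on the orbit $Wz$. By Lemma 5.2 with $T$ small,
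$$\Lambda(h)=(\partial(h)f)(z)$$
is absolutely summable in each bidegree, for every $f$ bounded on $Wz$.

We claim that $\Lambda$ is a Yang–Baxter functional. Given this, Proposition 4.1(a) and conjugation by $v$ prove statement 2. Clearly $\partial_\gamma^2=0$. It therefore suffices to show that each component $Y$ of $Y_E$, of bidegree $(k,g)$ with $k\ge2$, kills every function that is bounded on an orbit.

*Finite planes.* For the Coxeter group $W_E$, both angular orders are galleries from $R^+\cap E$ to its negative. By Lemma 3.2, $Y$ vanishes in the Nichols algebra of $W_E$. By Lemma 5.1, $\partial(Y)=0$.

*Infinite planes.* Since $B$ is positive semidefinite, the base of $E$ satisfies $B(\alpha,\beta)=-1$. So $E$ is the geometric representation of the infinite dihedral group $I_2(\infty)$.

Each $W_E$-orbit in $X$ contains a point $z$ with $a=\alpha(z)>0$ and $b=\beta(z)>0$; take a point of the orbit whose chamber has minimal length. By Lemma 5.2 we may collect the terms of $\partial(Y)$ by group element. So it suffices to prove, for $u,u'\in W_E$, that the coefficient of $u'$ in $\partial(Y)$ vanishes at $uz$. Call this number $c_\infty$.

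For $m\ge 3$, define $c_m$ in the same way for $I_2(m)$. Use the images of $g,u,u'$, and the point at which the two simple roots take the values $a,b$. By the finite case, $c_m=0$. We show that $c_m\to c_\infty$.

A reflection of length $2j+1\le m$ has positive root $e_{j+1}\alpha+e_j\beta$ or $e_j\alpha+e_{j+1}\beta$, where
$$e_j=\frac{\sin(j\pi/m)}{\sin(\pi/m)}.$$
In this range $e_j\ge2j/\pi$ and $e_{j+1}\ge1$. So the value of the root is at least $(2j+1)\min(a,b)/\pi$. As $m\to\infty$, $e_j$ tends to $j$, its value for $m=\infty$. There are at most two reflections of each length, so $\zeta$ is bounded uniformly in $m\le\infty$.

Expand $c_m$ by (6). By Lemma 5.2, the terms in which some $u^{-1}s_{\eta_j}u$ has length greater than $T$ contribute $O(T^{-1/2})$, uniformly in $m\le\infty$. In the remaining terms, all $s_{\gamma_j}$ have length bounded in terms of $T$, $k$ and $u$. The map $I_2(\infty)\to I_2(m)$ identifies the elements of length less than $m$ in the two groups. So for large $m$ these terms are indexed by the same finite set as for $m=\infty$, with the same signs, and they converge termwise. Thus $c_\infty=\lim c_m=0$. ∎

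## 6. Obstructions

### A computation in an infinite plane

Let $E$ be an infinite plane with base $\alpha,\beta$. Put $\tau=-2B(\alpha,\beta)\ge2$ and $g=s_\alpha s_\beta$. Define roots $r_j$, $j\in\mathbb Z$, by
$$r_0=-\beta,\qquad r_1=\alpha,\qquad r_{j+1}=\tau r_j-r_{j-1}.$$
Then $s_{r_j}r_{j-1}=-r_{j+1}$ and $s_{r_{j+1}}s_{r_j}=g$. The positive roots of $E$, in angular order, are
$$-r_0,\ -r_{-1},\ -r_{-2},\ \dots\ \dots,\ r_3,\ r_2,\ r_1.$$
Put $M_j=x_{r_{j+1}}x_{r_j}$.

The words of bidegree $(2,g)$ are exactly $-M_0$ and the $M_j$ with $j\ne0$. To see this, extend $B$ to a nondegenerate form on a larger space, on which $W$ acts by the same reflection formulas. There the image of $1-s_\gamma s_{\gamma'}$ is the span of $\gamma$ and $\gamma'$, for distinct positive roots $\gamma,\gamma'$. So $s_\gamma s_{\gamma'}=g$ forces $\gamma,\gamma'\in E$, and then $\gamma'$ determines $\gamma$.

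The set $N(v)\cap E$ is finite and is cut out of $R^+\cap E$ by a linear inequality. So if it contains $\alpha$, it equals $\{r_1,\dots,r_n\}$ for some $n\ge1$.

**Lemma 6.1.** *Suppose $N(v)\cap E=\{r_1,\dots,r_n\}$ with $n\ge0$, and put $w=gv$. Suppose we are given a $v$-order with $\beta\prec\alpha$; this inequality is automatic if $n\ge1$. Then*
$$P^{(2)}_{w/v}=\sum_{j\notin\{0,\dots,n\}}M_j,\qquad x^{(2)}_{w/v}=-(M_0+\dots+M_n).$$
*Moreover:*

(i) *If $n\ge1$, then neither $\partial(x^{(2)}_{w/v})$ nor $v^{-1}\partial(x^{(2)}_{w/v})v$ is a polynomial with nonnegative coefficients in the $\partial_\gamma$, $\gamma>0$.*

(ii) *If $\tau>2$, then $\partial(x^{(2)}_{w/v})$ and the series $\partial(P^{(2)}_{w/v})$ differ on the indicator function of any point $z\in C$.*

*Proof.* The first formula is read off from the angular order. Next,
$$D_{r_j}\sum_i c_iM_i=(c_j-c_{j-1})\,x_{r_{j+1}}.$$
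By Theorem A, $P^{(2)}_{w/v}-x^{(2)}_{w/v}$ is therefore a multiple of $\sum_{j\in\mathbb Z}M_j$. Since $x^{(2)}_{w/v}$ is a finite sum, the multiple is $1$. This gives the second formula.

(i) Suppose $y\in F$ and $\partial(y)=\partial(x^{(2)}_{w/v})$. Compare the parts of degree $-2$ in the coefficients of $g$. By (6), only words of bidegree $(2,g)$ contribute, and $M_j$ contributes $-1/(r_{j+1}r_{j+2})$. These rational functions are linearly independent, as one sees from the pole of largest index. So the $(2,g)$-component of $y$ is $-(M_0+\dots+M_n)$.

Thus the word $M_1$ has coefficient $-1$ in $y$. The roots $v^{-1}r_0$ and $v^{-1}r_1$ are both negative, so $v^{-1}(M_0)$ is a word, and it has coefficient $-1$ in $v^{-1}(y)$. Since $\partial(v^{-1}(y))=v^{-1}\partial(y)v$, both claims follow.

(ii) Write $\tau=\lambda+\lambda^{-1}$ with $\lambda>1$. Then $r_j(z)=a\lambda^j-b\lambda^{-j}$, where $a,b>0$ because $r_j(z)\to\pm\infty$ as $j\to\pm\infty$. We have
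$$\frac{\lambda^{-j}}{r_j(z)}-\frac{\lambda^{-j-1}}{r_{j+1}(z)}=\frac{a(\lambda-\lambda^{-1})}{r_j(z)r_{j+1}(z)}.$$
Apply $\sum_j\partial(M_j)$ to the indicator function of $z$ and evaluate at $z$. The result is
$$\sum_{j\in\mathbb Z}\frac1{r_j(z)r_{j+1}(z)}=-\frac1{ab(\lambda-\lambda^{-1})}\ne0.\qquad∎$$

It remains to realize these obstructions with $\ell(w)-\ell(v)=2$, so that $x^{(2)}_{w/v}=x_{w/v}$.

### Minimal infinite groups

An infinite Coxeter group whose proper standard parabolic subgroups are all finite is either irreducible affine or compact hyperbolic. By Lannér's classification [Hu, §§6.7–6.9], every compact hyperbolic diagram has finite labels and is of one of the following kinds.

* **(I)** A cycle with some label at least $4$.
* **(II)** A path whose two end labels $m,m'$ are at least $4$ and not both $4$, and whose other labels are $3$.
* **(III)** $H_3$ with a new node joined by a simple edge to node $1$ or node $2$, or $H_4$ with a new node joined by a simple edge to node $3$.
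* **(IV)** A path with labels $(m,3)$, where $m\ge7$, or with labels $(5,3,3,3)$.

Here the nodes of $H_3$ and $H_4$ are numbered along the path, with $m_{12}=5$.

We call $u$ a *prefix* of $v$ if $\ell(v)=\ell(u)+\ell(u^{-1}v)$. We write $w_K$ for the longest element of a finite parabolic subgroup $W_K$.

**Lemma 6.2.** *In a compact hyperbolic Coxeter group there are distinct $s,t\in S$, an element $u\in W_{S\setminus\{s\}}$ and an element $v$ such that $B(\alpha_s,u\alpha_t)<-1$ and both $s$ and $u$ are prefixes of $v$.*

*Proof.* Put $K=S\setminus\{s,t\}$ and $\beta=u\alpha_t$. In cases (I)–(III) we choose $u\in W_K$. Then $v=w_{S\setminus\{t\}}$ has both required prefixes.

(I), (II). Number the nodes consecutively as $s=s_0,s_1,\dots,s_n=t$, with the edge $s_0s_1$ having label at least $4$. Take $u=s_1\cdots s_{n-1}$. For $1\le i\le n$, the coefficient of $\alpha_{s_i}$ in $\beta$ is $\prod_{j=i}^{n-1}2\cos(\pi/m_{j,j+1})\ge1$. In case (I),
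$$-B(\alpha_s,\beta)\ge\cos(\pi/4)+\tfrac12>1.$$
In case (II),
$$-B(\alpha_s,\beta)=2\cos(\pi/m)\cos(\pi/m')>1.$$

(III). Let $s$ be the new node, let $t$ be the last node of $H_3$ or $H_4$, and take $u=w_K$. With $\varphi=2\cos(\pi/5)$, the coordinates of $\beta$ are
$$(\varphi^2,\varphi^2,1)\ \text{ in }H_3,\qquad(\varphi^3,2\varphi^2,\varphi+2,1)\ \text{ in }H_4.$$
In each case the coordinate at the neighbour of $s$ exceeds $2$, so $B(\alpha_s,\beta)<-1$.

(IV). Let $s$ be the end node on a simple edge, let $t$ be its neighbour, and take $u=tw_K$. The coefficient of $\alpha_t$ in $\beta$ is $4\cos^2(\pi/m)-1$ for the path $(m,3)$. By the $H_4$ coordinates above, it is $\varphi+1$ for the path $(5,3,3,3)$. Both numbers exceed $2$.

Take $v=ts\,w_{S\setminus\{s\}}$. The only right descent of $ts$ is $s$, so lengths add in this product. Hence $tst=sts$ and $tsw_K=us$ are prefixes of $v$, and so are $s$ and $u$. ∎

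In Lemma 6.2, the root $\beta=u\alpha_t$ is supported away from $s$ and has $B(\alpha_s,\beta)<0$, so it is positive. Since $\alpha=\alpha_s$ and $\beta$ have disjoint supports, they form the base of their plane. For this plane $\tau>2$.

**Proof of Theorem B.** Choose a minimal infinite standard parabolic subgroup $W'$. It suffices to find an infinite plane for $W'$, with base $\alpha,\beta$, and an element $v\in W'$ such that
$$\alpha\in N(v)\qquad\text{and}\qquad\ell(s_\alpha s_\beta v)\le\ell(v)+2.$$
Indeed, put $w=s_\alpha s_\beta v$. Lemma 6.1 gives $x^{(2)}_{w/v}\ne0$, which forces $v<w$ and $\ell(w)=\ell(v)+2$. Lemma 6.1(i) and Lemma 5.1, applied in $W$, then prove the theorem.

If $W'$ is compact hyperbolic, take the data of Lemma 6.2. Then $\alpha_s\in N(v)$, and
$$s_\alpha s_\beta v=s\cdot u\cdot t\cdot(u^{-1}v)$$
has length at most $\ell(v)+2$.

If $W'$ is affine, realize it as the affine Weyl group of a finite crystallographic root system $\Phi$. Let $a$ be a simple root of $\Phi$. Let $\alpha,\beta\in R^+$ correspond to the walls $a=0$ and $a=1$. They form the base of an infinite plane, and $s_\alpha s_\beta$ is the translation by $-a^\vee$.

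Let $v$ be the translation by $-\mu$, where $\mu$ lies in the coroot lattice and both $\mu$ and $\mu+a^\vee$ are strictly dominant. Then $\alpha\in N(v)$ and $\ell(v)=\sum_{b\in\Phi^+}\langle b,\mu\rangle$. Therefore
$$\ell(s_\alpha s_\beta v)-\ell(v)=\sum_{b\in\Phi^+}\langle b,a^\vee\rangle=2.\qquad∎$$

**Proof of Theorem C, (2)⇒(1).** Suppose some component of $W$ is neither finite nor affine. We first find distinct $s,t\in S$ and $u\in W_{S\setminus\{s\}}$ such that $\beta=u\alpha_t$ satisfies $B(\alpha_s,\beta)<-1$.

Choose a minimal infinite standard parabolic subgroup $W_K$ of that component. If it is compact hyperbolic, use Lemma 6.2. If it is affine, then some $s\notin K$ is adjacent to $K$. The positive null vector $\delta$ of $W_K$ has full support in $K$, so $B(\alpha_s,\delta)<0$. Thus $B(\alpha_s,\cdot)$ is unbounded below on the positive roots of $W_K$. Each such root is $u\alpha_t$ with $u\in W_K$ and $t\in K$.

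Now put $\alpha=\alpha_s$, $v=u$ and $w=s_\alpha s_\beta u=sut$. Then $v<w$ and $\ell(w)=\ell(v)+2$. As before, $\alpha,\beta$ is the base of a plane $E$ with $\tau>2$. Both $u^{-1}\alpha$ and $u^{-1}\beta$ are positive, so $N(v)\cap E=\varnothing$.

Take $q\in uC$ and $p\in C$. Increasing the coordinate $\alpha_s(p)$ does not change $\beta(p)$, so we can make the slope of $\alpha$ smaller than the slope of $\beta$. After a small perturbation of $q$, we obtain a slope order for $v$ with $\beta\prec\alpha$. Lemma 6.1(ii), conjugated by $v$, shows that statement 2 fails. ∎

## References

[Bä] C. Bärligea, *Skew divided difference operators in the Nichols algebra associated to a finite Coxeter group*, arXiv:1804.06156.

[Baz] Y. Bazlov, *Nichols–Woronowicz algebra model for Schubert calculus on Coxeter groups*, J. Algebra 297 (2006), 372–399.

[BK] A. Berenstein, D. Kazhdan, *Hecke–Hopf algebras*, arXiv:1701.02076.

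[BFP] F. Brenti, S. Fomin, A. Postnikov, *Mixed Bruhat operators and Yang–Baxter equations for Weyl groups*, Int. Math. Res. Not. (1999).

[D1] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990), 57–73.

[D2] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991), 185–191.

[D3] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Part I: Compositio Math. 89 (1993), 91–115; Part II: Contemp. Math. 139 (1992).

[GX] Y. Gao, R. Xiong, *Graham positivity of triple Schubert calculus*, arXiv:2506.09421.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Hw] B.-H. Hwang, *Coefficient lifting for skew divided differences and triple Schubert coefficients*, arXiv:2610.21053.

[Ki] A. N. Kirillov, *Skew divided difference operators and Schubert polynomials*, SIGMA 3 (2007), 072.

[KM] A. N. Kirillov, T. Maeno, *Affine nil-Hecke algebras and braided differential structure on affine Weyl groups*, Publ. RIMS 48 (2012), 215–228.

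[LM] C. Lenart, T. Maeno, *Alcove path and Nichols–Woronowicz model of the equivariant K-theory of generalized flag varieties*, Int. Math. Res. Not. (2006).

[L1] R. I. Liu, *Positive expressions for skew divided difference operators*, J. Algebraic Combin. 42 (2015), 861–874.

[L2] R. I. Liu, *Twisted Schubert polynomials*, arXiv:1905.12839.

[Ma] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Montréal, 1991.
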